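\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\mathop{\rm Re}}

\begin{document}

\title[Erd\H{o}s sums of almost primes]{A short proof of the asymptotic for Erd\H{o}s sums of almost primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_k$ be the sum of $1/(n\log n)$ over the integers $n$ that are products of $k$ primes. In 2023, Gorodetsky, Lichtman and Wong proved that $f_k=1-2^{-k}(a_1k^2+O(k\log(k+1)))$, where $a_1=0.0656\cdots$. We give a short, self-contained proof. It combines one lemma on odd integers with an elementary inequality for $2^{-x}$, which takes care of the prime $2$.

The same lemma yields their asymptotic for sifted sums. A few more lines give $f_k=1-a_12^{-k}(k^2-4k\log k+O(k))$, which sharpens a result of Kucheriaviy.
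\end{abstract}

\maketitle

\section{Introduction}

Write $\Omega(n)$ for the number of primes dividing $n$, with multiplicity. For $k\ge1$ and $y\ge1$, the \emph{Erd\H{o}s sum} of the $k$-almost primes and its sifted version are
\[
f_k=\sum_{\Omega(n)=k}\frac1{n\log n},\qquad
f_{k,y}=\sum_{\substack{\Omega(n)=k\\ p\mid n\Rightarrow p>y}}\frac1{n\log n},
\]
so that $f_k=f_{k,1}$. The sequence $f_k$ is bounded by a 1935 theorem of Erd\H{o}s \cite{Erd}, and its largest term is $f_1$ by a 1993 theorem of Zhang \cite{Zh}. Banks and Martin \cite{BM} predicted in 2013 that $f_{k,y}$ decreases in $k$ for every $y$. Lichtman \cite{Lic} found that this fails for $y=1$, and showed that $f_k\to1$.

In 2023, Gorodetsky, Lichtman and Wong \cite{GLW} determined what happens for large $k$. We state three of their theorems, keeping their numbering.

\begin{theorem}\label{thm:mono}
Fix $y\ge2$. The sequence $f_k$ is eventually strictly increasing, and the sequence $f_{k,y}$ is eventually strictly decreasing.
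\end{theorem}

More is now known about monotonicity. Alexeev et al.\ \cite{ABL} showed that for $y\ge2$ the whole sequence $f_{k,y}$ is non-increasing. Padhi \cite{Pad} used explicit estimates and interval arithmetic to show that $f_k<f_{k+1}$ for all $k\ge6$.

The main theorem of \cite{GLW} is the following asymptotic, and the purpose of this note is to prove it simply.

\begin{theorem}\label{thm:main}
Put
\[
d=\frac14\prod_{p>2}\Big(1-\frac2p\Big)^{-1}\Big(1-\frac1p\Big)^2,\qquad a_1=\frac{d\log2}{4}.
\]
Then, for every $k\ge1$,
\[
f_k=1-2^{-k}\big(a_1k^2+O(k\log(k+1))\big).
\]
\end{theorem}

The tools for the proof also give the companion result on sifted sums.

\begin{theorem}\label{thm:sifted}
For $y\ge2$ put
\[
c_y=\gamma+\sum_{p\le y}\frac{\log p}{p-1}-\sum_{p>y}\frac{\log p}{(p-1)(p-2)},\qquad
d_y=d\prod_{2<p\le y}\Big(1-\frac2p\Big),
\]
where $\gamma$ is Euler's constant. Then, for every $k\ge1$,
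\[
f_{k,y}=\prod_{p\le y}\Big(1-\frac1p\Big)+\frac{c_yd_y}{2^k}+O_y\Big(\frac{k^3}{3^k}\Big).
\]
\end{theorem}

In 2024, Kucheriaviy \cite[Theorem~2]{Kuc} found the next term in Theorem~\ref{thm:main}. He proved the formula below with $O(k\sqrt{\log k})$ in place of $O(k)$. Our argument gives the sharper form with little extra work.

\begin{theorem}\label{thm:third}
For every $k\ge1$,
\[
f_k=1-a_12^{-k}\big(k^2-4k\log k+O(k)\big).
\]
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm:main} in \cite[\S\S2--3]{GLW} expands a generating function into a triple convolution, bounds the Taylor coefficients of derivatives of an Euler product, and applies the residue theorem several times. It ends with a study of the integrals $\int_0^\infty u^ie^{-u}2^{-(k-i)e^{-u}}\dd u$, using different arguments for $i\le15\log k$ and $i>15\log k$. The proof in \cite[\S3]{Kuc} starts from the same convolution and coefficient bounds. For each power $2^j$ it then shifts a contour to a circle whose radius depends on $j$ and $k$.

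The proof here consists of the two short lemmas of Section~\ref{sec:sifted} and the calculation in Section~\ref{sec:main}. It has no triple convolution and no contour shift, and one inequality treats all powers of $2$ together.
\end{remark}

\subsection{Proof of monotonicity}
Theorems~\ref{thm:main} and \ref{thm:sifted} give, as $k\to\infty$,
\[
f_k-f_{k-1}=(a_1+o(1))k^22^{-k},\qquad f_{k-1,y}-f_{k,y}=(c_yd_y+o(1))2^{-k}.
\]
Clearly $a_1>0$, $d_y>0$ and $c_y\ge c_2$. A prime $p\ge7$ is odd and satisfies $(p-1)(p-2)>\frac35p^2$, so
\[
\sum_{p>2}\frac{\log p}{(p-1)(p-2)}<\frac{\log3}2+\frac{\log5}{12}+\frac56\int_5^\infty\frac{\log x}{x^2}\dd x<1.13<\gamma+\log2.
\]
Hence $c_2>0$, and Theorem~\ref{thm:mono} follows.

\subsection{Proof method: positivity}
Write a $k$-almost prime as $n=2^{k-i}m$, where $m$ is odd and $\Omega(m)=i$. For $m>1$ and $h=(k-i)\log2$ we have
\[
\frac1{\log n}=\frac1{\log m}-\frac{h}{(\log m)^2}+\frac{h^2}{(\log m)^2(h+\log m)}.
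\]
The first two terms lead to sums over odd integers, and they contribute the terms $1$ and $-a_1k^2/2^k$ to $f_k$. The last term is nonnegative, and it only grows when $h$ is replaced by $k\log2$. After this replacement we may sum over all odd $m$, regardless of $\Omega(m)$, and an Euler product controls the result. Section~\ref{sec:main} carries this out under the integral sign.

\begin{remark}
Several ingredients are borrowed. The integral \eqref{eq:int} and the function $G_y$ below are those of \cite{GLW} (see also \cite{Lic}), and the factorization behind $G_y$ goes back to Selberg \cite{Sel}. Both \cite{GLW} and \cite{Kuc} separate the power of $2$. Lemma~\ref{lem:moments} uses the classical continuation of a Mellin transform by subtracting Taylor terms (see \cite{FGD}); Kucheriaviy continues a related auxiliary integral. Bounding a sum by an Euler product with weight $2^{\Omega(n)}$ is a form of Rankin's trick, used by Erd\H{o}s and S\'ark\"ozy \cite[Lemma~2]{ES}. The step we believe to be new is to linearize in the power of $2$ at the outset, while all terms are still nonnegative, so that this trick disposes of the whole remainder.
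\end{remark}

\section{Sifted sums}\label{sec:sifted}

\subsection{Preparation}
Fix $y\ge1$, let $q$ be the least prime exceeding $y$, and let $D$ be the complex disc $|z|<q$. For $k\ge0$, $t>0$ and $z\in D$, set
\[
P_{k,y}(t)=\sum_{\substack{\Omega(n)=k\\ p\mid n\Rightarrow p>y}}\frac1{n^{1+t}},\qquad
F_y(t,z)=\sum_{k\ge0}P_{k,y}(t)z^k=\prod_{p>y}\Big(1-\frac z{p^{1+t}}\Big)^{-1}.
\]
The sums and the product converge absolutely. We have $\int_0^1n^{-1-t}\dd t=(n^{-1}-n^{-2})/\log n$ for $n>1$, and every $n$ occurring in $f_{k,y}$ is at least $q^k$. Therefore
\begin{equation}\label{eq:int}
f_{k,y}=\int_0^1P_{k,y}(t)\dd t+O(q^{-k})\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:G}
The function $G_y(t,z)=t^zF_y(t,z)$ extends holomorphically in both variables to a neighborhood of $[0,1]\times D$.
\end{lemma}

\begin{proof}
By the Euler product for $\zeta$,
\begin{equation}\label{eq:G}
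G_y(t,z)=\big(t\zeta(1+t)\big)^z\prod_{p\le y}\Big(1-\frac1{p^{1+t}}\Big)^z\prod_{p>y}\Big(1-\frac z{p^{1+t}}\Big)^{-1}\Big(1-\frac1{p^{1+t}}\Big)^z.
\end{equation}
The entire function $t\zeta(1+t)=1+\gamma t+\cdots$ is positive on $[0,1]$, so it has a holomorphic logarithm near that segment. On the open set where $\Re t>-\frac12$ and $|z|<q^{1+\Re t}$, the factors of the infinite product are holomorphic and equal $1+O(p^{-2-2\Re t})$, locally uniformly. So the product converges locally uniformly there.
\end{proof}

Write $G_y(t,z)=g_0(z)+g_1(z)t+\cdots$ for the Taylor series at $t=0$. For $y\ge2$, we read off from \eqref{eq:G} that
\begin{equation}\label{eq:values}
g_0(1)=\prod_{p\le y}\Big(1-\frac1p\Big),\qquad g_0(2)=d_y.
\end{equation}

\subsection{Proof of Theorem \ref{thm:sifted}}
All our asymptotics rest on the next lemma, which is proved in \S\ref{sec:moments}. A reader interested only in Theorem~\ref{thm:main} may go there directly after the statement.

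\begin{lemma}\label{lem:moments}
For integers $r,k\ge0$,
\[
\int_0^1t^rP_{k,y}(t)\dd t=\sum_{r<\ell<q}\frac{g_{\ell-r-1}(\ell)}{\ell^{k+1}}+O_{r,y}\big((q-\tfrac12)^{-k}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sifted} assuming Lemma \ref{lem:moments}]
The logarithmic derivative of \eqref{eq:G} in $t$, at $(t,z)=(0,2)$, is
\[
2\gamma+\sum_{p\le y}\frac{2\log p}{p-1}+\sum_{p>y}\Big(\frac{2\log p}{p-1}-\frac{2\log p}{p-2}\Big)=2c_y.
\]
Thus $g_1(2)=2c_yd_y$. By \eqref{eq:int} and the case $r=0$ of the lemma,
\begin{equation}\label{eq:weak}
f_{k,y}=\prod_{p\le y}\Big(1-\frac1p\Big)+\frac{c_yd_y}{2^k}+O_y\big(3^{-k}+(q-\tfrac12)^{-k}\big).
\end{equation}
This settles the case $y\ge3$, where $q\ge5$.

For $2\le y<3$ we improve the error term by removing the power of $3$ from $n$. By \eqref{eq:int},
\[
f_{k,y}=\sum_{j=0}^k3^{-j}\int_0^13^{-jt}P_{k-j,3}(t)\dd t+O(3^{-k}).
\]
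Insert $3^{-jt}=1-jt\log3+O(j^2t^2)$ and apply the lemma to $P_{k-j,3}$ with $r=0,1,2$. For certain constants $A,B,C$, the $j$th summand becomes
\[
A\,3^{-j}+2^{-k}(B+Cj)(2/3)^j+O\big((j+1)^23^{-k}\big).
\]
Extending the sum of the main terms to all $j\ge0$ costs $O(k3^{-k})$. Hence $f_{k,y}=A'+B'2^{-k}+O(k^33^{-k})$ for some constants $A',B'$, and these must agree with the constants in \eqref{eq:weak}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:moments}}\label{sec:moments}
By Lemma~\ref{lem:G} we may write
\[
t^rG_y(t,z)=\sum_{r<\ell<q}g_{\ell-r-1}(z)\,t^{\ell-1}+t^{q-1}E(t,z),
\]
with $E$ holomorphic near $[0,1]\times D$. For $|z|<1$, multiply by $t^{-z}$ and integrate to get
\[
\sum_{k\ge0}z^k\int_0^1t^rP_{k,y}(t)\dd t=\sum_{r<\ell<q}\frac{g_{\ell-r-1}(z)}{\ell-z}+\int_0^1t^{q-1-z}E(t,z)\dd t.
\]
Termwise integration on the left is valid because $P_{k,y}\ge0$ and $F_y(t,|z|)\ll t^{-|z|}$ is integrable.

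The integral on the right converges locally uniformly for $z\in D$, so it is holomorphic in $D$. Replacing each numerator $g_{\ell-r-1}(z)$ by $g_{\ell-r-1}(\ell)$ also changes the right side by a function holomorphic in $D$. The Taylor series of a function holomorphic in $D$ converges at $z=q-\frac12$, so its $k$th coefficient is $O((q-\frac12)^{-k})$. Since $1/(\ell-z)=\sum_{k\ge0}z^k/\ell^{k+1}$, comparing coefficients of $z^k$ proves the lemma. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Abbreviate $P_i=P_{i,2}$. Lemma~\ref{lem:moments} and \eqref{eq:values}, with $y=2$ and $r=0,1$, give
\begin{equation}\label{eq:odd}
2^i\int_0^1P_i(t)\dd t=2^{i-1}+O(1),\qquad 2^i\int_0^1tP_i(t)\dd t=\frac d2+O\big((4/5)^i\big)
\end{equation}
for all $i\ge0$. Each $n$ with $\Omega(n)=k$ is uniquely $2^{k-i}m$, with $m$ odd and $\Omega(m)=i\le k$. So \eqref{eq:int} with $y=1$ reads
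\begin{equation}\label{eq:split}
2^kf_k=\sum_{i=0}^k2^i\int_0^12^{-(k-i)t}P_i(t)\dd t+O(1).
\end{equation}
Define $\phi$ by $2^{-x}=1-x\log2+\phi(x)$. Then $\phi(0)=0$ and $\phi'(x)=(1-2^{-x})\log2$, so
\begin{equation}\label{eq:phi}
0\le\phi'(x)\le\min(1,x),\qquad 0\le\phi(x)\le\min(x,x^2)\qquad(x\ge0).
\end{equation}
Expanding $2^{-(k-i)t}$ in \eqref{eq:split} in this way and using \eqref{eq:odd}, we obtain
\begin{equation}\label{eq:key}
\begin{split}
2^kf_k&=\sum_{i=0}^k\big(2^{i-1}+O(1)\big)-\log2\sum_{i=0}^k(k-i)\Big(\frac d2+O\big((4/5)^i\big)\Big)+R_k\\
&=2^k-a_1k^2+R_k+O(k),
\end{split}
\end{equation}
where
\[
R_k=\sum_{i=0}^k2^i\int_0^1\phi\big((k-i)t\big)P_i(t)\dd t.
\]
Now $\phi$ is increasing and $P_i\ge0$, while $\sum_{i\ge0}2^iP_i(t)=F_2(t,2)\ll t^{-2}$ on $(0,1]$ by Lemma~\ref{lem:G}. Therefore
\[
0\le R_k\le\int_0^1\phi(kt)F_2(t,2)\dd t\ll\int_0^1\min(kt,k^2t^2)\frac{\dd t}{t^2}=k+k\log k.
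\]
Together with \eqref{eq:key}, this proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:third}}

By \eqref{eq:key}, it is enough to show that $R_k=4a_1k\log k+O(k)$. Let
\[
R_k^*=\int_0^1\phi(kt)F_2(t,2)\dd t=\sum_{i\ge0}2^i\int_0^1\phi(kt)P_i(t)\dd t
\]
be the upper bound for $R_k$ used above. For every $i\ge0$, the mean value theorem and \eqref{eq:phi} give
\[
0\le\phi(kt)-\phi\big(\max(k-i,0)\,t\big)\le ikt^2.
\]
Since $i2^i\ll(5/2)^i$, and $F_2(t,\frac52)\ll t^{-5/2}$ by Lemma~\ref{lem:G}, it follows that
\[
0\le R_k^*-R_k\le k\int_0^1t^2\sum_{i\ge0}i2^iP_i(t)\dd t\ll k\int_0^1t^{-1/2}\dd t\ll k.
\]

It remains to evaluate $R_k^*$. As before, the range $t<1/k$ contributes $O(k)$. For $1/k\le t\le1$ we use $\phi(kt)=kt\log2+O(1)$, along with the estimate $F_2(t,2)=d/t^2+O(1/t)$ from Lemma~\ref{lem:G} and \eqref{eq:values}. This gives
\[
R_k^*=\int_{1/k}^1\Big(\frac{kd\log2}{t}+O\big(k+t^{-2}\big)\Big)\dd t+O(k)=4a_1k\log k+O(k),
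\]
and Theorem~\ref{thm:third} follows. \qed

\end{document}
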